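\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide,hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\numberwithin{equation}{section}

\newcommand{\dif}{\partial}
\newcommand{\mc}{\mathcal}
\newcommand{\mf}{\mathfrak}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\he}{\hat{e}}
\newcommand{\ula}{\underline{\lambda}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\HOM}{\mathrm{HOM}}
\newcommand{\END}{\mathrm{END}}
\newcommand{\mH}{\mathrm{H}}
\newcommand{\Id}{\mathrm{Id}}

\title{Faithful braid actions on $p$-DG homotopy and derived categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
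We construct a faithful strong action of the colored braid groupoid on relative $p$-homotopy categories of deformed Webster algebras, for all colors and any number of black strands. For minuscule weights we also construct an action on $p$-DG derived categories of Webster algebras, which categorifies the $R$-matrix at a prime root of unity.
\end{abstract}

\setcounter{tocdepth}{2} \tableofcontents

\section{Introduction}

Hopfological algebra \cite{Kho16,Qi14} replaces complexes by $p$-complexes in order to categorify structures at a prime root of unity. In this setting Qi and Sussan \cite{QS16} categorified the Burau representation, using the $p$-DG derived category of a Webster algebra with one black strand.

Khovanov and Sussan \cite{KS18} deformed that algebra so that the braid group acts on a homotopy category. Their action was extended to arbitrary colors and any number of black strands in \cite{KLSY}, and the underlying categorical Howe duality was extended from $\mf{sl}_2$ to $\mf{sl}_{r+1}$ in \cite{Web20}. Qi, Sussan and Yonezawa \cite{QSY} made the action compatible with a $p$-differential when there is one black strand and every color is $1$. They expected their theorem to hold in the generality of \cite{KLSY}. They also noted that the relative homotopy category is a weaker setting than the derived category of \cite{QS16}. This paper addresses both points.

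The objects of the colored braid groupoid are sequences $\bs=(s_1,\dots,s_m)$ of colors, and a braid $\beta$ is a morphism $\bs\to\beta\bs$. An action is \emph{strong} if the functors attached to different words for a braid are identified by isomorphisms that are transitive and compatible with concatenation. We call it \emph{faithful} if no nontrivial braid $\bs\to\bs$ acts as the identity, even up to grading shifts.

\begin{thmA}
Let $W(\bs,\nu)$ be the deformed Webster algebra for symmetric powers of the vector representation of $\mf{sl}_{r+1}$, with any colors $\bs$ and any collection $\nu$ of black strands. For every prime $p$, Rickard complexes give a faithful strong action of the colored braid groupoid on the relative $p$-homotopy categories of these algebras. The same holds for their nonzero cyclotomic quotients.
\end{thmA}

The case $r=1$ confirms the expectation of \cite{QSY}. The second result concerns Webster's undeformed algebras \cite{Web17}.

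\begin{thmB}
Let $\mf g$ be a simply-laced simple Lie algebra. For minuscule weights $\lambda_1,\dots,\lambda_m$, Webster's braiding bimodules give an action of the colored braid groupoid on compact $p$-DG derived categories. It categorifies the braiding on $V_{\lambda_1}\otimes\dots\otimes V_{\lambda_m}$ at a prime root of unity, and it is faithful when the $\lambda_j$ are equal. The minuscule hypothesis cannot be dropped: for $\mf{sl}_2$ and the weights $(1,p)$, the braiding functor is not an equivalence.
\end{thmB}

Already for $\mf{sl}_2$, this passes from the single weight space in \cite[Theorem 5.14]{QS16} to all of $V_1^{\otimes m}$. Faithfulness in Theorem B refers to the sum of all weight spaces, and we do not determine the kernel on each one. For arbitrary dominant weights we obtain an action on the derived category of the smash product (Proposition \ref{equivariant}).

Theorem A is proved by constructing a $2$-functor from singular Soergel bimodules to $p$-DG bimodules over deformed Webster algebras. The construction is modeled on Soergel's Struktursatz, and it treats the red strands as an extra vertex of a quiver, as in \cite{Web20}. We quote the braid relations for Rickard complexes without a differential from \cite{CK12}, and normalize them on cohomology as Rouquier does in \cite{Rou04}.

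Twisted differentials on crossings go back to \cite{KR16}. Gu\'erin and Roz \cite{GR26} recently constructed a Witt algebra action on colored $\mf{gl}_N$ homology, using colored crossing complexes of foams in a relative homotopy category. Propositions \ref{rickardpdg} and \ref{gamma}, which involve no black strands, run parallel to their work, and we claim no priority for the equivariance of colored crossings.

Without a $p$-differential, faithfulness results for uncolored braids are found in \cite{KS02,BT11,Jen17}. Our argument uses the Dehornoy order instead. Braid orderings were used for a similar purpose by Baldwin and Grigsby \cite{BG15}. The Grothendieck group computation in Theorem B follows the method of \cite{QS18}, where $V_1^{\otimes m}$ was categorified at a prime root of unity.

\section{Some lemmas on relative homotopy categories}

Let $\Bbbk$ be a field of characteristic $p>0$, and let $H=\Bbbk[\dif]/(\dif^p)$ with $\deg\dif=2$. Algebras and modules are graded, $\{n\}$ raises degrees by $n$, and $\HOM$ is the sum of the spaces of homogeneous maps. A $p$-DG module over a $p$-DG algebra $A$ is an $A\#H$-module. The operator $\dif$ acts on tensor products by the Leibniz rule and on $\HOM$ by commutators.

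\subsection{Lifting morphisms}

Let $\mc A$ be a full subcategory of bimodules over two $p$-DG algebras, closed under shifts, arbitrary sums and summands. Let $\mc A_H$ be the category of $p$-DG bimodules whose underlying bimodule lies in $\mc A$.

The \emph{relative homotopy category} $\mc C^\dif(\mc A,d)$ is the Verdier quotient of $K^b(\mc A_H)$ by the complexes that become contractible when $\dif$ is forgotten. Using bounded $p$-complexes, with differential $\dif_0$, gives the \emph{relative $p$-homotopy category} $\mc C^\dif(\mc A,\dif_0)$. When $\mc A$ consists of all left $A$-modules, we write $\mc C^\dif(A,\dif_0)$, as in \cite{QSY}. Tensor products descend to these quotients. A morphism in them is invertible exactly when it is invertible after forgetting $\dif$.

\begin{lem}\label{lifting}
Let $C,C'$ be bounded complexes over $\mc A_H$. Let $E=\HOM(C,C')$ be the complex of bimodule maps, and suppose $\mH^n(E)=0$ for $n<0$. Then forgetting $\dif$ identifies the morphisms $C\to C'$ in $\mc C^\dif(\mc A,d)$ with the degree zero classes $f\in \mH^0(E)$ such that $\dif f=0$.
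\end{lem}

\begin{proof}
Every roof of equivariant maps gives such a class. Conversely, let $f\neq0$ be such a class. Define a complex of $H$-modules $V\subset E$ by taking $V^n=E^n$ for $n<0$, $V^n=0$ for $n>0$, and $V^0$ the space of cocycles with class in $\Bbbk f$. The map $V\to\Bbbk f\cong\Bbbk$ is equivariant, and it is a homotopy equivalence of complexes of vector spaces. Together with evaluation it gives a roof $C\leftarrow V\otimes C\to C'$ lifting $f$.

Next let $C\leftarrow X\xrightarrow{g}C'$ be a roof with $g$ null-homotopic after forgetting $\dif$. Put $E'=\HOM(X,C')$. The subcomplex $V'=(\cdots\to E'^{-2}\to E'^{-1}\to dE'^{-1})$ is acyclic and contains $g$. The equivariant map $x\mapsto g\otimes x$ factors $g$ through $V'\otimes X$, which is zero in the relative category.
\end{proof}

\subsection{The extension functor}

The $p$-extension functor $\mc P$ turns a complex into a $p$-complex by repeating each odd term $p-1$ times. It is exact \cite[Proposition 2.3]{QS20}. It has a left inverse $\mc Q$, which keeps the terms in positions $pn$ and $pn+1$, joined alternately by $\dif_0$ and $\dif_0^{p-1}$. The functor $\mc Q$ preserves homotopies. To transport braid relations we also need compatibility with tensor products of bimodules.

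\begin{lem}\label{monoidal}
There are exact functors $\mc P':\mc C^\dif(\mc A,d)\to\mc C^\dif(\mc A,\dif_0)$ that are monoidal for tensor products of bimodules and satisfy $\mc P'(C)\cong\mc P(C)$ for every $C$.
\end{lem}

\begin{proof}
Let $\mc F$ be the category of bounded $p$-complexes over $\mc A_H$, with the termwise split exact structure. It is a Frobenius category, and its stable category $\underline{\mc F}$ is the $p$-homotopy category. By \cite{KV87,Ric89}, the natural functor
\begin{equation}\label{KV}
\underline{\mc F}\longrightarrow \mc D^b(\mc F)/K^b(\mathrm{proj}\,\mc F)
\end{equation}
is an equivalence. The tensor product of $p$-complexes is biexact, and contractible $p$-complexes form an ideal, so \eqref{KV} is monoidal. So is the functor $K^b(\mc A_H)\to\mc D^b(\mc F)$ that places each bimodule in position zero. Together they define $\mc P'$. The construction commutes with forgetting $\dif$, and therefore descends to the relative categories.

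By exactness, $\mc P(C)$ and $\mc P'(C)$ are both convolutions of the complex $C$ in $\underline{\mc F}$. For $M,M'\in\mc A_H$ and $n\ne0$ we have $\Hom_{\underline{\mc F}}(M,M'[n])=0$, since $M'[n]$ is represented by a $p$-complex vanishing in position zero. Convolutions are then unique up to isomorphism \cite[Lemma 1.5]{Orl97}.
\end{proof}

\subsection{A criterion for faithfulness}

A braid word is \emph{$\sigma_i$-positive} if it contains $\sigma_i$ and all its other letters are $\sigma_i$ or $\sigma_j^{\pm1}$ with $j>i$. Dehornoy \cite{Deh94} proved that, for every nontrivial braid $\beta$, either $\beta$ or $\beta^{-1}$ has a $\sigma_i$-positive word for some $i$.

\begin{lem}\label{order}
Fix $i$. For each coloring $\bs$, let $\mc D_\bs$ be a category with a chosen object $P$. For $j\ge i$, let $F_j:\mc D_\bs\to\mc D_{\sigma_j\bs}$ be equivalences. Let $\mc W$ be a class of morphisms that contains the isomorphisms, satisfies two-out-of-three, and is preserved by all $F_j^{\pm1}$. Assume:
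\begin{enumerate}
\item[(a)] every endomorphism of $P$ in $\mc W$ is invertible;
\item[(b)] $F_jP\cong P$ for $j>i$;
\item[(c)] there is a non-invertible morphism $P\to F_iP$ in $\mc W$.
\end{enumerate}
Then $F_\beta P\not\cong P$ for every $\sigma_i$-positive word $\beta$.
\end{lem}

\begin{proof}
Write $\beta=\beta_0\sigma_i\beta_1\cdots\sigma_i\beta_t$, where no $\beta_l$ contains $\sigma_i$. Conditions (b) and (c) give morphisms in $\mc W$
\[
P\xrightarrow{\ g\ }F_{\beta_0}F_iP\longrightarrow F_{\beta_0}F_iF_{\beta_1}F_iP\longrightarrow\cdots\longrightarrow F_\beta P,
\]
with $g$ not invertible. If $F_\beta P\cong P$, the composite is invertible by (a), so $g$ has a left inverse $h\in\mc W$. Property (a) passes to $F_{\beta_0}F_iP$, so $gh$ is invertible. Then $g$ is invertible, a contradiction.
\end{proof}

\section{Deformed Webster algebras}

\subsection{The algebra and its differential}\label{secalgebra}

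Fix $r\geq1$ and $\nu=(k_1,\dots,k_r)\in\mathbb Z_{\ge0}^r$, and put $k=\sum k_i$. A composition $\bs=(s_1,\dots,s_m)$ of $N$ cuts $x_1,\dots,x_N$ into consecutive alphabets $X_1,\dots,X_m$. Let $R_\bs$ be the ring of polynomials symmetric in each alphabet, and put $S=R_\bs[y_1,\dots,y_k]$. Write $E_1(X)=\sum_{x\in X}x$ and $\chi_j(y)=\prod_{x\in X_j}(y-x)$.

A \emph{sequence} $\bi$ is a row of $m$ red letters, colored $s_1,\dots,s_m$ in this order, and $k$ black letters, of which $k_i$ have label $i$. The variable $y_t$ belongs to the $t$-th black letter. Let $\tau_t$ exchange $y_t$ and $y_{t+1}$.

\begin{defn}
The algebra $W_\bs=W(\bs,\nu)$ consists of the operators on $\bigoplus_\bi S\,e(\bi)$ generated by the projections $e(\bi)$, multiplication by $S$, and the following crossings. Each crossing exchanges two adjacent letters.
\begin{itemize}
\item Black letters $t,t+1$ with labels $i,i'$ cross by $D_t=(y_t-y_{t+1})^{-1}(1-\tau_t)$ if $i=i'$, by $(y_{t+1}-y_t)\tau_t$ if $i=i'+1$, and by $\tau_t$ otherwise.
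\item The $t$-th black letter crosses the $j$-th red letter by $\chi_j(y_t)$ if it has label $1$ and moves to the right, and by the identity otherwise.
\end{itemize}
The cyclotomic quotient is $\overline W_\bs=W_\bs/J_\bs$, where $J_\bs$ is generated by the $e(\bi)$ whose first letter is black.
\end{defn}

This is the deformed Webster algebra of \cite{KLSY,Web20} in its faithful polynomial representation, and we use its usual grading and diagrams. We need the following \emph{basis theorem} from those papers. For each label-preserving matching of the black letters of $\bi$ and $\mathbf j$, choose a diagram in which no two strands cross twice. These diagrams form a basis of $e(\mathbf j)W_\bs e(\bi)$ for either action of $S$.

On $S\,e(\bi)$ consider the operator
\[
\dif=\sum_l x_l^2\frac{\partial}{\partial x_l}+\sum_t y_t^2\frac{\partial}{\partial y_t}+\sum_t c_ty_t .
\]
Here $c_t$ is the number of letters left of the $t$-th black letter with the same label, minus the number with label one less. A red letter of color $s$ counts as $s$ letters of label $0$. We have $\dif^p=0$, since $(y^2\partial/\partial y+cy)^p=0$ for every integer $c$.

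The derivation $z\mapsto z^2$ sends $z-z'$ to $(z+z')(z-z')$, and its commutator with $D_t$ is $-(y_t+y_{t+1})D_t$. So the commutator with $\dif$ preserves $W_\bs$ and $J_\bs$, and both $W_\bs$ and $\overline W_\bs$ are $p$-DG algebras. For a crossing $\psi$ of a black strand of label $1$ with a red strand,
\begin{equation}\label{dcrossing}
\dif\psi=s_jy_t\psi\quad\text{(black moving left)},\qquad
\dif\psi=E_1(X_j)\psi\quad\text{(black moving right)}.
\end{equation}
For $r=k=1$ and $\bs=(1^m)$, this is the differential of \cite{QSY}; see also \cite{Yon19}. Other integers $c_t$ give an isomorphic smash product, so Theorem A does not depend on this choice.

\subsection{Merging red strands}

Suppose $\bt$ is obtained from $\bs$ by merging adjacent parts. Let $\he_\bt\in W_\bs$ be the sum of the $e(\bi)$ with no black letter between two merged red letters. The basis theorem gives an isomorphism of $p$-DG algebras
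\begin{equation}\label{corner}
\he_\bt W_\bs\he_\bt\cong R_\bs\otimes_{R_\bt}W_\bt .
\end{equation}
We abbreviate $\he_{(N)}$ to $\he$.

\begin{lem}\label{centralizer}
Every endomorphism of the left $\he W_\bs\he$-module $\he W_\bs$ is right multiplication by a unique element of $W_\bs$.
\end{lem}

\begin{proof}
Fix $\bi$. Let $\theta_L$ and $\theta_R$ be the diagrams with bottom $\bi$ that move all black strands to the far left and to the far right, without black crossings. Both lie in $\he W_\bs$. Write $\theta^*$ for the reflection of $\theta$. Then $\theta_L^*\theta_L=f_Le(\bi)$ and $\theta_R^*\theta_R=f_Re(\bi)$. Here $f_L$ and $f_R$ are products of factors $\chi_j(y_t)$ over disjoint sets of pairs $(j,t)$, so they are coprime in $S$.

Let $Z$ be the central subalgebra of polynomials that are symmetric in the black variables of each label, and let $K$ be its fraction field. The element $f_Le(\bi)$ is invertible in $e(\bi)(W_\bs\otimes_ZK)e(\bi)$. Hence $\he$ generates the unit ideal of $W_\bs\otimes_ZK$. By Morita theory, a given endomorphism is right multiplication by a unique $w\in W_\bs\otimes_ZK$.

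Now $\theta_Lw$ and $\theta_Rw$ lie in $W_\bs$, and hence so do $f_Le(\bi)w$ and $f_Re(\bi)w$. Since $e(\bi)W_\bs$ is free over the factorial ring $S$, it follows that $e(\bi)w\in W_\bs$.
\end{proof}

\begin{lem}\label{projective}
The left $W_\bt$-module $\he_\bt W_\bs$ is finitely generated and projective.
\end{lem}

\begin{proof}
By \eqref{corner}, $\he_\bt W_{(1^N)}\he_\bs$ is a sum of shifted copies of $\he_\bt W_\bs$. So we may assume $\bs=(1^N)$. Adjoin crossings of adjacent red strands, acting by divided differences in the $x_l$. The result is the KLR algebra $\mc R$ of the type $A$ quiver with vertices $0,\dots,r$, where red is the vertex $0$. Let $\mc R^\bt\subset\mc R$ be the subalgebra in which red strands cross only within the blocks of $\bt$.

We claim that $\he_\bt$ generates the unit ideal of $\mc R^\bt$. First let $\bt=(N)$. If the claim fails, $\mc R$ has a nonzero finite-dimensional module $L$ with $\he L=0$. Characters of KLR modules satisfy the Serre relations over any field \cite{KL09}. Thus $\bi\mapsto\dim e(\bi)L$ is a linear functional on $U(\mf n)$, where $\mf n$ is the Lie algebra over $\mathbb Q$ with Serre generators $f_0,\dots,f_r$.

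Write $\mf n=\mf n'\ltimes\mf u$, with $\mf n'$ generated by $f_1,\dots,f_r$. The ideal $\mf u$ is abelian, and it is the vector representation of $\mf{sl}_{r+1}$. The irreducible representation $\mathrm{Sym}^N\mf u$ is generated by $f_0^N$ under $\mf n'$. By the PBW theorem, the part of $U(\mf n)$ of degree $N$ in $f_0$ equals $U(\mf n')f_0^NU(\mf n')$. The functional vanishes there because $\he L=0$. Hence $L=0$, a contradiction. For general $\bt$, cut a sequence into consecutive pieces, each containing the red letters of one block, and apply this case to each piece.

By the claim, $\he_\bt\mc R^\bt$ is finitely generated and projective over $\he_\bt\mc R^\bt\he_\bt$. In the basis theorem for $\mc R$ \cite{KL09}, choose diagrams with all red-red crossings at the top. This gives
\[
\he_\bt\mc R^\bt=\bigoplus_{u\in S_\bt}\psi_u\,\he_\bt W_{(1^N)},
\]
where $S_\bt$ is the Young subgroup and $\psi_u$ is the divided difference operator of $u$. The $\psi_u$ commute with $W_\bt$. By \eqref{corner}, $\he_\bt\mc R^\bt\he_\bt$ is therefore free of finite rank over $W_\bt$. So $\he_\bt\mc R^\bt$ is finitely generated and projective over $W_\bt$, and so is its summand $\he_\bt W_{(1^N)}$.
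\end{proof}

\subsection{A \texorpdfstring{$2$}{2}-functor}

For $\bt$ coarser than $\bs$, the ring $R_\bs$ is both an $(R_\bs,R_\bt)$-bimodule (\emph{induction}) and an $(R_\bt,R_\bs)$-bimodule (\emph{restriction}). These generate, under tensor products, shifts, sums and summands, the $2$-category $\mc S$ of singular Soergel bimodules.

Put $V_\bs=\he W_\bs$. It is a left module over $\he W_\bs\he=R_\bs\otimes_{R_{(N)}}W_{(N)}$. For an $(R_{\bs'},R_\bs)$-bimodule $B$ in $\mc S_H$, define the $p$-DG $(W_{\bs'},W_\bs)$-bimodule
\[
\Phi(B)=\HOM_{\he W_{\bs'}\he}\bigl(V_{\bs'},\,B\otimes_{R_\bs}V_\bs\bigr).
\]
This makes sense because $R_{(N)}$ acts centrally on $B$.

\begin{prop}\label{Phi}
The assignment $\Phi$ is an additive $2$-functor, compatible with forgetting $\dif$. Moreover:
\begin{enumerate}
\item it sends induction and restriction to $W_\bs\he_\bt$ and $\he_\bt W_\bs$;
\item $\he\,\Phi(B)\otimes_{W_\bs}M\cong B\otimes_{R_\bs}\he M$, naturally in $B$ and in the module $M$;
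\item $J_{\bs'}\Phi(B)\subset\Phi(B)J_\bs$, so tensoring with $\Phi(B)$ takes $\overline W_\bs$-modules to $\overline W_{\bs'}$-modules.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\mathrm{Add}\,V_\bs$ consist of the summands of sums of shifts of $V_\bs$. Induction sends $V_\bt$ to the summand $\he W_\bs\he_\bt$ of $V_\bs$, by \eqref{corner}. The restriction of $V_\bs=\he(\he_\bt W_\bs)$ lies in $\mathrm{Add}\,V_\bt$, by Lemma \ref{projective}. Hence $B\otimes V_\bs\in\mathrm{Add}\,V_{\bs'}$ for all $B$.

Lemma \ref{centralizer} gives $\Phi(R_\bs)=W_\bs$ and statement (1). Now consider the equivariant map
\[
\Phi(B')\otimes_{W_{\bs'}}\HOM(V_{\bs'},Y)\longrightarrow\HOM(V_{\bs''},B'\otimes Y),\qquad f\otimes g\mapsto(1\otimes g)\circ f .
\]
It is bijective for $Y=V_{\bs'}$, and hence for all $Y\in\mathrm{Add}\,V_{\bs'}$. Taking $Y=B\otimes V_\bs$ gives associative isomorphisms $\Phi(B')\otimes\Phi(B)\cong\Phi(B'\otimes B)$. Statement (2) follows from $\he\Phi(B)=B\otimes V_\bs$.

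It suffices to check (3) on the bimodules in (1). For $\he_\bt W_\bs$ it holds because $J_\bt\subset J_\bs$. For $W_\bs\he_\bt$, take a basis diagram whose top sequence begins with a black letter. Draw it so that this strand moves to the far left before any other crossing occurs. That bottom portion lies in $J_\bt$.
\end{proof}

By (1), $\Phi$ takes ladder webs to the ladder bimodules of \cite{KLSY}. In particular it takes the Bott--Samelson generators to the bimodules $W_i$ of \cite{QSY}.

\section{The braid groupoid action}

\subsection{Rickard complexes}

Consider a crossing $(a,b)\to(b,a)$ with $1\le a\le b$. For $a>b$ take the mirror image of what follows. For more strands, tensor with the identity on the other alphabets. Denote the alphabets of the source by $X_1,X_2$ and those of the target by $X_1',X_2'$. For $0\le n\le a$, place
\[
C^n=R_{(n,b-n,a)}\otimes_{R_{(n,a+b-n)}}R_{(n,a-n,b)}\{n(n-1)\}
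\]
in homological degree $n$. Its first alphabet $U=\{u_1,\dots,u_n\}$ is a common subalphabet of $X_1$ and $X_1'$. As a ring, $C^n$ is a quotient of $C^0\otimes\Bbbk[U]^{S_n}$.

The Rickard differential $d:C^n\to C^{n+1}$ splits off one more variable in each tensor factor, identifies the two new variables, and applies the trace of $R_{(n+1)}\subset R_{(n,1)}$. Thus it is $C^0$-linear, and on $\Bbbk[U]^{S_n}$ it is given by
\[
df=\sum_{l=1}^{n+1}\frac{f(u_1,\dots,\widehat{u_l},\dots,u_{n+1})}{\prod_{l'\ne l}(u_l-u_{l'})}.
\]
Give $C^n$ the twisted $p$-differential $\dif+(n-1)E_1(U)$.

\begin{prop}\label{rickardpdg}
With these differentials, $C$ is a complex over $\mc S_H$.
\end{prop}

\begin{proof}
The Vandermonde determinant $\Pi_n=\prod_{l<l'}(u_l-u_{l'})$ satisfies $\dif\Pi_n=(n-1)E_1(U)\Pi_n$. So multiplication by $\Pi_n$ embeds the twisted module $\Bbbk[U]^{S_n}$ in the untwisted $H$-module $\Bbbk[U]$. In particular the twisted differential is $p$-nilpotent. The embedding turns $d$ into $g\mapsto\sum_l(-1)^{l-1}g(u_1,\dots,\widehat{u_l},\dots,u_{n+1})$, which commutes with $\dif$.
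\end{proof}

Write $C_j$ for this complex on strands $j,j+1$. Its dual $C_j^\vee=\HOM_{R_\bs}(C_j,R_\bs)$ is also a complex over $\mc S_H$, because $R_\bt\subset R_\bs$ is a Frobenius extension. For a colored braid word $\beta$, let $C_\beta$ be the tensor product of the $C_j$ for the letters $\sigma_j$ and the $C_j^\vee$ for the letters $\sigma_j^{-1}$.

We quote the following theorem. It is the result of \cite{CR08,CK12}, applied to the equivariant flag $2$-representation of \cite{KL10}. See also \cite[Section 2.4]{CLS19}, \cite[Proposition 2.25]{HRW21}, and the case without black strands of \cite{KLSY}.

\begin{thm}\label{classical}
After forgetting $\dif$, the complex $C_j$ is invertible in $K^b(\mc S)$ with inverse $C_j^\vee$, and the $C_j$ satisfy the colored braid relations up to homotopy equivalence.
\end{thm}

\begin{lem}\label{cohomology}
The cohomology of $C$ is concentrated in degree zero. It is a free right $R_{(a,b)}$-module on one generator $v$ of degree $2ab$. The left action is given by $X_1'=X_2$ and $X_2'=X_1$, and
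\[
\dif v=v\,\bigl(b\,E_1(X_1)+a\,E_1(X_2)\bigr).
\]
\end{lem}

\begin{proof}
View $C$ as a complex of free right modules, and let $M$ be its minimal model. By invertibility, $\END(M)$ has cohomology $R_{(b,a)}$, concentrated in degree zero. This complex is also minimal, so its top nonzero term contributes to cohomology. Hence $M$ has only one term. That term has rank one, since its endomorphism ring is commutative.

The resultant $\rho=\prod_{x\in X_1,\,x'\in X_1'}(x-x')\in C^0$ maps to zero in $C^1$, where $X_1$ and $X_1'$ share a variable. Let $\mu:C^0\to R_{(a,b)}$ be the equivariant ring homomorphism that sets $X_1'=X_2$ and $X_2'=X_1$. Then $\mu(\rho)=\prod_{x\in X_1,\,z\in X_2}(x-z)$ is nonzero. So the cohomology lies in degree zero, and $\mu$ is injective on it.

Write $\rho=vg$, with $v$ a homogeneous generator. The polynomial $\mu(\rho)$ is irreducible in $R_{(a,b)}$, since $S_a\times S_b$ permutes its linear factors transitively. If $g$ were not a unit, $v$ would be a scalar, which is impossible because $d1=1$. So we may take $v=\rho$. The remaining statements can be read off from $\mu(\rho)$.
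\end{proof}

\subsection{Braid relations}

By Lemma \ref{cohomology}, duality and the K\"unneth formula, the cohomology of $C_\beta$ is concentrated in degree zero and is free of rank one. It is generated by a tensor product $v_\beta$ of generators $v$ and their duals.

We have $\dif v_\beta=v_\beta\ell_\beta$. A crossing of sign $\pm$, between the strands that start with alphabets $X$ and $Y$, contributes $\pm(|Y|E_1(X)+|X|E_1(Y))$ to $\ell_\beta$ and $\pm2|X||Y|$ to $\deg v_\beta$. Therefore $\ell_\beta$ and $\deg v_\beta$ depend only on the colored braid.

\begin{prop}\label{gamma}
If $\beta,\beta'$ are words for the same colored braid, there is a unique isomorphism $\gamma_{\beta,\beta'}:C_\beta\to C_{\beta'}$ in $\mc C^\dif(\mc S,d)$ that sends $v_\beta$ to $v_{\beta'}$. These isomorphisms are transitive and compatible with concatenation.
\end{prop}

\begin{proof}
Theorem \ref{classical} gives a homogeneous homotopy equivalence $f:C_\beta\to C_{\beta'}$. Rescale it so that $f(v_\beta)=v_{\beta'}$; it then has degree zero. Since $C_\beta$ is invertible, $\HOM(C_\beta,C_{\beta'})$ has cohomology $fR_\bs$, concentrated in degree zero. In particular a class there is determined by its value on $v_\beta$. Now
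\[
(\dif f)(v_\beta)=\dif v_{\beta'}-f(\dif v_\beta)=v_{\beta'}(\ell_{\beta'}-\ell_\beta)=0 .
\]
Thus the class of $\dif f$ vanishes, and Lemma \ref{lifting} lifts $f$ uniquely. The last assertion follows from uniqueness.
\end{proof}

Define $p$-complexes of $p$-DG bimodules
\[
T_j=\mc P(\Phi(C_j)),\qquad T_j'=\mc P(\Phi(C_j^\vee)),
\]
and let $T_\beta$ be the corresponding tensor product. For $r=k=1$ and $\bs=(1^m)$, the complex $\Phi(C_j)$ is the complex $W_j\to W$ of \cite{QSY}, up to a homological shift.

\begin{thm}\label{mainaction}
The $T_\beta$ define a strong action of the colored braid groupoid on the categories $\mc C^\dif(W_\bs,\dif_0)$, and on the categories $\mc C^\dif(\overline W_\bs,\dif_0)$. In particular:
\begin{enumerate}
\item $T_iT_i'\cong\Id\cong T_i'T_i$;
\item $T_iT_j\cong T_jT_i$ for $|i-j|>1$;
\item $T_iT_jT_i\cong T_jT_iT_j$ for $|i-j|=1$.
\end{enumerate}
\end{thm}

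\begin{proof}
By Proposition \ref{Phi}, $\Phi$ induces a $2$-functor on relative homotopy categories. Apply $\mc P'\Phi$ to the isomorphisms of Proposition \ref{gamma}. By Lemma \ref{monoidal}, this gives a strong action whose generators are isomorphic to $T_j$ and $T_j'$. For the cyclotomic quotients use the $2$-functor $B\mapsto\Phi(B)\otimes_{W_\bs}\overline W_\bs$, which exists by Proposition \ref{Phi}(3).
\end{proof}

\subsection{Faithfulness}

In the next two statements we forget gradings and differentials. Fix $i$. Put $\epsilon_l=\prod_{x\in X_l}x$, and let
\[
Q_l=R_\bs/(\epsilon_i\epsilon_{i+1}\cdots\epsilon_l),\qquad i\le l\le m .
\]

\begin{lem}\label{Qstable}
Inductions and restrictions that leave the first $i-1$ alphabets untouched preserve finite direct sums of the modules $Q_l$.
\end{lem}

\begin{proof}
This is clear for induction. Consider the restriction that merges $X_l$ and $X_{l+1}$, of sizes $a$ and $b$. For $l'\neq l$ the module $Q_{l'}$ is induced, so the claim holds for it.

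The cokernel of $\epsilon_l$ on the free $R_{(a+b)}$-module $R_{(a,b)}$ is $R_{(a-1,b)}$. This is free over $R_{(a+b-1)}=R_{(a+b)}/(\epsilon_l\epsilon_{l+1})$. By uniqueness of minimal graded free resolutions, $\epsilon_l$ is diagonal in suitable bases, with entries $1$ and $\epsilon_l\epsilon_{l+1}$. Multiplying by $\epsilon_i\cdots\epsilon_{l-1}$ proves the claim for $Q_l$.
\end{proof}

\begin{prop}\label{detect}
Let $\beta:\bs\to\bs$, and let $\Bbbk$ be the trivial $R_\bs$-module. If $C_\beta\otimes_{R_\bs}\Bbbk$ is homotopy equivalent to a shift of $\Bbbk$, then $\beta$ is the trivial braid.
\end{prop}

\begin{proof}
The shift is zero, by Lemma \ref{cohomology}. If $\beta$ is nontrivial, we may assume after inverting it that it is $\sigma_i$-positive.

Let $\mc K_\bs$ be the bounded homotopy category of modules over the ring $Q_m$. For $j\ge i$, the functors $F_j=C_j\otimes-$ are equivalences between these categories. By Lemma \ref{Qstable}, the $F_j^{\pm1}$ preserve complexes of finite sums of the $Q_l$. So they also preserve the subcategories
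\[
\mc Z_\bs=\{Y\in\mc K_\bs:\ \Hom(Q_l,Y)\text{ is acyclic for all }l\}.
\]
Put $\mc D_\bs=\mc K_\bs/\mc Z_\bs$. The functors $\mH^*\Hom(Q_l,-)$ descend to $\mc D_\bs$ and jointly detect isomorphisms. For $l=m$ the functor is ordinary cohomology. Let $\mc W$ be the class of morphisms that are invertible on cohomology. It is preserved by $F_j^{\pm1}$, whose terms are free as right modules. We check the conditions of Lemma \ref{order} for $P=\Bbbk$.

The surjections $Q_m\to Q_l$ induce natural maps $\Hom(Q_l,-)\to\Hom(Q_m,-)$, and these are bijective on $\Bbbk$. This gives (a).

For each $j\ge i$, the generator $v$ defines a quasi-isomorphism $\phi_j:\Bbbk\to C_j\otimes\Bbbk$. If $j>i$, its cone $Y$ is annihilated by $\epsilon_i$. Then $\Hom(Q_l,Y)=Y$ is acyclic for all $l$, which gives (b).

For (c) we show that $\phi_i$ is not invertible in $\mc D$. We have $\Hom(Q_i,C_i\otimes\Bbbk)\simeq\Hom(Y',\Bbbk)$, where $Y'=C_i^\vee\otimes Q_i$. This $Y'$ is a complex of sums of modules $Q_l$, and by Lemma \ref{cohomology} it is quasi-isomorphic to $R/(\epsilon_{i+1})$. Here $R$ is the ring acting on $Y'$. Each $Q_l$ has a one-dimensional space of maps to $\Bbbk$, and its localization at the prime $(\epsilon_i)$ is the residue field. So $\Hom(Y',\Bbbk)$ has the same Euler characteristic as the localization of $Y'$, namely zero. On the other hand, $\Hom(Q_i,\Bbbk)$ has Euler characteristic one.

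Lemma \ref{order} now contradicts $C_\beta\otimes\Bbbk\simeq\Bbbk$.
\end{proof}

\begin{thm}\label{mainfaithful}
The action of Theorem \ref{mainaction} is faithful for $W_\bs$, and for $\overline W_\bs$ whenever that algebra is nonzero.
\end{thm}

\begin{proof}
Let $A$ be either algebra. We first check that $\he\ne0$ in $\overline W_\bs$ if $\overline W_\bs\neq0$. By Nakayama's lemma and the categorification theorem of \cite{Web17}, $\overline W_\bs\ne0$ exactly when $N\omega_1-\sum k_i\alpha_i$ is a weight of $\bigotimes_j\mathrm{Sym}^{s_j}$. This condition depends on $\bs$ only through $N$, so $\overline W_{(N)}\neq0$. Proposition \ref{Phi}(3) and \eqref{corner} give $\he\overline W_\bs\he=R_\bs\otimes_{R_{(N)}}\overline W_{(N)}\ne0$.

Let $R^+\subset R_\bs$ be the ideal of elements of positive degree, and consider the $p$-DG module $M=A\he/R^+A\he$. Then $\he M$ is a nonzero sum of trivial $R_\bs$-modules. Suppose $T_\beta M$ is isomorphic to a shift of $M$. Forget $\dif$, and apply $\he$ and $\mc Q$. By Lemma \ref{monoidal} and Proposition \ref{Phi}(2), $C_\beta\otimes\he M$ is homotopy equivalent to a shift of $\he M$.

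Its summand $C_\beta\otimes\Bbbk$ is then a homotopy retract of a complex with one term. So it is homotopy equivalent to its cohomology $\Bbbk$, and Proposition \ref{detect} applies.
\end{proof}

Theorems \ref{mainaction} and \ref{mainfaithful} together prove Theorem A.

\section{Derived categories}

\subsection{Braiding bimodules}

Let $\mf g$ be a simply-laced simple Lie algebra with an oriented Dynkin diagram. Let $\ula=(\lambda_1,\dots,\lambda_m)$ be dominant weights. Webster's finite-dimensional algebra $A=A^{\ula}$ is the sum over all $\nu$ of the cyclotomic quotients defined as in Section \ref{secalgebra}, with these changes:
\begin{itemize}
\item the arrows $i\to i-1$ are replaced by the arrows of the diagram;
\item there are no variables $x_l$;
\item a black strand of label $i$ moving right across $\lambda_j$ acts by $y^{\langle\lambda_j,\alpha_i\rangle}$.
\end{itemize}
The same recipe defines $\dif$, where a red letter $\lambda_j$ now contributes $-\langle\lambda_j,\alpha_i\rangle$ to $c_t$. As in \eqref{dcrossing}, a red-black crossing has $\dif\psi=\langle\lambda_j,\alpha_i\rangle y\psi$ if the black strand moves left, and $\dif\psi=0$ if it moves right.

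For $w\in S_m$, the $(A^{w\ula},A^{\ula})$-bimodule $\mf B_w$ is spanned by diagrams whose red strands trace a reduced word for $w$. Its relations are those of $A$, together with the passage of any strand through a red-red crossing. We give red-red crossings degree zero and let $\dif$ annihilate them. On both sides of a new relation, the black strand crosses the same red strands in the same directions. So $\mf B_w$ is a $p$-DG bimodule. Write $\mf B_j$ for the simple transposition of $j$ and $j+1$.

We use the following results from \cite[Sections 4--6]{Web17}.
\begin{enumerate}
\item[(W1)] The functor $\mf B_j\otimes^{\mathbf L}_A-$ is a derived equivalence, so $\mf B_j$ is perfect on each side. When lengths add, stacking diagrams gives $\mf B_w\otimes^{\mathbf L}\mf B_{w'}\cong\mf B_{ww'}$.
\item[(W2)] The group $K_0(A)$ is the integral form of $V_{\lambda_1}\otimes\dots\otimes V_{\lambda_m}$. The bimodule $\mf B_j$ induces the braiding, up to a power of $q$ that depends only on $\lambda_j$ and $\lambda_{j+1}$.
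\item[(W3)] The algebra $A$ is standardly stratified. The strata are tensor products of weight blocks of the cyclotomic KLR algebras of the $\lambda_j$, and each is cut out by idempotents $e(\bi)$.
\end{enumerate}

Let $\mc E=\mc D^b(A\#H)$ be the bounded derived category of finite-dimensional $p$-DG modules, and let $\mc E^{\mathrm{perf}}$ be its subcategory of perfect complexes.

\begin{prop}\label{equivariant}
For all dominant weights, the functors $F_j=\mf B_j\otimes_A^{\mathbf L}-$ define an action of the colored braid groupoid on the categories $\mc E$ and $\mc E/\mc E^{\mathrm{perf}}$.
\end{prop}

\begin{proof}
Projective and injective $A\#H$-modules remain so over $A$. Hence $F_j$ and its right adjoint $\mathbf R\HOM_A(\mf B_j,-)$ commute with forgetting $\dif$, and by (W1) they preserve bounded complexes. The unit, the counit and the stacking maps are equivariant. By (W1) they are invertible after forgetting $\dif$, so they are invertible. Finally, derived equivalences preserve perfect complexes.
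\end{proof}

\subsection{Minuscule weights}

Let $\mc D(A,\dif)$ be the $p$-DG derived category and $\mc D^c(A,\dif)$ its subcategory of compact objects. The latter is the thick subcategory generated by the modules $A\otimes V$, for finite-dimensional $H$-modules $V$ \cite{Qi14}. The Grothendieck ring of the stable category $H\text{-}\underline{\mathrm{mod}}$ is $\mathbb O_p=\mathbb Z[q^{\pm1}]/(1+q^2+\dots+q^{2(p-1)})$.

Totalizing the $p$-extension of a complex, with differential $\dif+\dif_0$, gives an exact functor $\pi:\mc E/\mc E^{\mathrm{perf}}\to\mc D(A,\dif)$ which is the identity on modules. The functor $\pi$ is a relative form of Rickard's equivalence $\mc D^b(H)/\mathrm{perf}\simeq H\text{-}\underline{\mathrm{mod}}$; compare \cite[Section 2.1]{QRSW26}.

Now suppose that every $\lambda_j$ is minuscule. For a minuscule weight, a nonzero weight block of the cyclotomic KLR algebra is a matrix algebra over $\Bbbk$, in which each nonzero $e(\bi)$ has rank one. Indeed, weight spaces are one-dimensional and each nonzero $F_\bi v_\lambda$ has Shapovalov norm one.

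So (W3) provides idempotents $e_1,\dots,e_h$ of the form $e(\bi)$ with the following properties. The ideals $I_l=A(e_1+\dots+e_l)A$ exhaust $A$. With $A_l=A/I_{l-1}$ and $\Delta_l=A_le_l$, we have $e_lA_le_l=\Bbbk$, and multiplication is an isomorphism
\begin{equation}\label{heredity}
\Delta_l\otimes e_lA_l\cong I_l/I_{l-1}.
\end{equation}
Since $\dif e_l=0$, this is an isomorphism of $p$-DG bimodules.

\begin{prop}\label{comparison}
For minuscule weights, $\pi$ is an equivalence onto $\mc D^c(A,\dif)$. The Grothendieck group of this category is free over $\mathbb O_p$ on the classes $[\Delta_l]$.
\end{prop}

\begin{proof}
By \eqref{heredity}, $Ae_l$ has a filtration with top quotient $\Delta_l$ and other subquotients $\Delta_{l'}\otimes V$, $l'<l$. So, for each $l$, the objects $\Delta_{l'}\otimes V$ with $l'\le l$ generate the same triangulated subcategory of $\mc E$ as the objects $Ae_{l'}\otimes V$ with $l'\le l$.

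If a $p$-DG module $M$ is killed by $I_{l-1}$, then the kernel and cokernel of $\Delta_l\otimes e_lM\to M$ are killed by $I_l$. By descending induction on $l$, the $\Delta_l\otimes V$ generate $\mc E$ as a triangulated category. Hence so do the $Ae_l\otimes V$.

The exact adjoint functors $V\mapsto Ae_l\otimes V$ and $M\mapsto e_lM$ preserve projectives. With Rickard's equivalence, this gives
\[
\Hom_{\mc E/\mc E^{\mathrm{perf}}}(Ae_l\otimes V,M)=\underline{\Hom}_H(V,e_lM).
\]
The same formula holds in $\mc D(A,\dif)$, because $Ae_l\otimes V$ is cofibrant. Therefore $\pi$ is fully faithful.

Since $e_{l''}\Delta_{l'}=0$ for $l''<l'$, the formula and the first paragraph give
\[
\Hom(\Delta_l\otimes V,\Delta_{l'}\otimes V')=
\begin{cases}\underline{\Hom}_H(V,V')& l=l',\\ 0& l<l'.\end{cases}
\]
So the image of $\pi$ has a semiorthogonal decomposition into $h$ copies of $H\text{-}\underline{\mathrm{mod}}$. This computes its Grothendieck group and shows that it is idempotent complete. The image contains all $A\otimes V$ and is generated by compact objects, so it equals $\mc D^c(A,\dif)$.
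\end{proof}

\begin{thm}\label{mainderived}
For minuscule weights, the $p$-DG derived tensor products with the $\mf B_j$ define an action of the colored braid groupoid on the categories $\mc D^c(A^{\ula},\dif)$. On Grothendieck groups it induces the braiding on $V_{\lambda_1}\otimes\dots\otimes V_{\lambda_m}$ over $\mathbb O_p$, normalized as in (W2). If all the $\lambda_j$ are equal, the action is faithful.
\end{thm}

\begin{proof}
Propositions \ref{equivariant} and \ref{comparison} give the action. On the cofibrant generators $Ae_l\otimes V$ the functor $F_j$ is $\mf B_j\otimes_A-$, so it is the $p$-DG derived tensor product.

The classes $[\Delta_l]$ generate $K_0(\mc E)$ and map to a basis of $K_0(A)$. So these two groups agree, and $K_0(\mc D^c(A,\dif))$ is their reduction to $\mathbb O_p$. The statement on Grothendieck groups now follows from (W2).

Let all $\lambda_j$ equal the fundamental weight $\omega$. Restrict to the block with one black strand, labeled by the node of $\omega$. In this block we may take $e_l$, for $1\le l\le m$, to be the idempotent with $l$ red strands to the left of the black one. Then $e_{l'}\Delta_l$ is one-dimensional for $l'\ge l$ and zero otherwise.

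Replacing the red crossing by two vertical strands defines a $p$-DG bimodule map $\mf B_j\to A$. Indeed, the only relation to check is the one in which the black strand starts and ends between the two red strands, and both of its sides map to $y$. For $l\neq j$, this map restricts to isomorphisms $\mf B_je_l\cong Ae_l$ and $e_l\mf B_j\cong e_lA$. Their inverses attach a red crossing at the bottom and at the top. We obtain natural transformations $\phi_j:F_j\to\Id$ which become invertible after applying $e_m$.

We apply Lemma \ref{order} to the opposite category, with $P=\Delta_i$. Let $\mc W$ consist of the morphisms inverted by $e_m:\mc D^c\to H\text{-}\underline{\mathrm{mod}}$. This class is preserved by $F_j^{\pm1}$, since $e_mF_j\cong e_m$.

Condition (a) holds because $\mathrm{End}(\Delta_i)=\Bbbk$ and $e_m\Delta_i\neq0$. For $j>i$, the map $\phi_j$ is invertible on $Ae_l\otimes V$ for $l\le i$, and hence on $\Delta_i$. This is (b).

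For (c), the image of $e_i\mf B_ie_i$ in $e_iAe_i$ lies in positive degrees, so it vanishes in $e_i\Delta_i=\Bbbk$. The map $\phi_i:F_i\Delta_i\to\Delta_i$ factors through the underived tensor product. So $e_i\phi_i=0$, and $\phi_i$ is not invertible.

Thus $F_\beta\Delta_i\not\cong\Delta_i$ for every $\sigma_i$-positive $\beta$. Nor is $F_\beta\Delta_i$ a nontrivial shift of $\Delta_i$, because $e_mF_\beta\Delta_i\cong e_m\Delta_i$ is one-dimensional. Dehornoy's theorem completes the proof.
\end{proof}

\subsection{A counterexample for higher colors}

The last statement of Theorem B is the following, for the differential fixed above.

\begin{prop}
For $\mf g=\mf{sl}_2$, the functor $\mf B_1\otimes^{\mathbf L}-:\mc D(A^{(1,p)},\dif)\to\mc D(A^{(p,1)},\dif)$ inverts a non-invertible morphism between compact objects.
\end{prop}

\begin{proof}
Let $A$ and $A'$ be the blocks of $A^{(1,p)}$ and $A^{(p,1)}$ with one black strand. Let $e_l$ be the idempotent with $l$ red strands to the left of the black one. In either algebra, let $\psi_L\in e_1Ae_2$ and $\psi_R\in e_2Ae_1$ denote the crossings with the second red strand.

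Since $\dif\psi_R=0$, right multiplication by $\psi_R$ is a map $g:Ae_2\{p\}\to Ae_1$ of cofibrant modules. Both $e_1Ae_2$ and $e_1Ae_1$ are one-dimensional, and $e_1g=0$ because $\psi_L\psi_R=y^pe_1=0$. So $g$ is not a quasi-isomorphism.

The module $A'e_2$ has the basis $y^ne_2$ for $0\le n\le p$ and $y^n\psi_L$ for $0\le n<p$. Its socle is spanned by $y^pe_2$. Sliding the red crossing to the bottom shows that $\mf B_1e_2$ is a quotient of $A'e_2$. By (W1), its endomorphism ring is $e_2Ae_2=\Bbbk[y]/(y^{p+1})$. So the socle survives, and $\mf B_1e_2\cong A'e_2$.

The module $\mf B_1e_1$ is generated by the diagram $u$ in which the black strand moves right and then the red strands cross. We have $\psi_Lu=0$, since pushing the black strand through the red crossing takes it to the far left. So $\mf B_1e_1$ is a quotient of the one-dimensional module $A'e_2/A'\psi_L$, and it is nonzero by (W1).

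Consequently $\mf B_1\otimes g$ is surjective, with kernel spanned by $y^n\psi_L$ and $y^{n+1}e_2$ for $0\le n<p$. In $A'$ we have
\[
\dif(y^n\psi_L)=(n+1)y^{n+1}\psi_L,\qquad \dif(y^{n+1}e_2)=(n+1)y^{n+2}e_2 .
\]
The kernel is therefore free of rank two over $H$, and $\mf B_1\otimes g$ is a quasi-isomorphism.
\end{proof}

\addcontentsline{toc}{section}{References}
\begin{thebibliography}{QRSW26}

\bibitem[BG15]{BG15} J.~A.~Baldwin and J.~E.~Grigsby. Categorified invariants and the braid group. \emph{Proc. Amer. Math. Soc.}, 143:2801--2814, 2015.

\bibitem[BT11]{BT11} C.~Brav and H.~Thomas. Braid groups and Kleinian singularities. \emph{Math. Ann.}, 351:1005--1017, 2011.

\bibitem[CK12]{CK12} S.~Cautis and J.~Kamnitzer. Braiding via geometric Lie algebra actions. \emph{Compos. Math.}, 148:464--506, 2012.

\bibitem[CLS19]{CLS19} S.~Cautis, A.~D.~Lauda, and J.~Sussan. Curved Rickard complexes and link homologies. arXiv:1901.08195.

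\bibitem[CR08]{CR08} J.~Chuang and R.~Rouquier. Derived equivalences for symmetric groups and $\mf{sl}_2$-categorification. \emph{Ann. of Math.}, 167:245--298, 2008.

\bibitem[Deh94]{Deh94} P.~Dehornoy. Braid groups and left distributive operations. \emph{Trans. Amer. Math. Soc.}, 345:115--150, 1994.

\bibitem[GR26]{GR26} A.~Gu\'erin and F.~Roz. Symmetries of colored Khovanov--Rozansky homology. arXiv:2610.13210.

\bibitem[HRW21]{HRW21} M.~Hogancamp, D.~E.~V.~Rose, and P.~Wedrich. A skein relation for singular Soergel bimodules. arXiv:2107.08117.

\bibitem[Jen17]{Jen17} L.~T.~Jensen. The 2-braid group and Garside normal form. \emph{Math. Z.}, 286:491--520, 2017.

\bibitem[Kho16]{Kho16} M.~Khovanov. Hopfological algebra and categorification at a root of unity: the first steps. \emph{J. Knot Theory Ramifications}, 25(3), 2016.

\bibitem[KL09]{KL09} M.~Khovanov and A.~D.~Lauda. A diagrammatic approach to categorification of quantum groups I. \emph{Represent. Theory}, 13:309--347, 2009.

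\bibitem[KL10]{KL10} M.~Khovanov and A.~D.~Lauda. A categorification of quantum $\mf{sl}(n)$. \emph{Quantum Topol.}, 1:1--92, 2010.

\bibitem[KLSY18]{KLSY} M.~Khovanov, A.~D.~Lauda, J.~Sussan, and Y.~Yonezawa. Braid group actions from categorical symmetric Howe duality on deformed Webster algebras. arXiv:1802.05358.

\bibitem[KR16]{KR16} M.~Khovanov and L.~Rozansky. Positive half of the Witt algebra acts on triply graded link homology. \emph{Quantum Topol.}, 7:737--795, 2016.

\bibitem[KS02]{KS02} M.~Khovanov and P.~Seidel. Quivers, Floer cohomology, and braid group actions. \emph{J. Amer. Math. Soc.}, 15:203--271, 2002.

\bibitem[KS18]{KS18} M.~Khovanov and J.~Sussan. The Soergel category and the redotted Webster algebra. \emph{J. Pure Appl. Algebra}, 222:1957--2000, 2018.

\bibitem[KV87]{KV87} B.~Keller and D.~Vossieck. Sous les cat\'egories d\'eriv\'ees. \emph{C. R. Acad. Sci. Paris S\'er. I Math.}, 305:225--228, 1987.

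\bibitem[Orl97]{Orl97} D.~Orlov. Equivalences of derived categories and K3 surfaces. \emph{J. Math. Sci.}, 84:1361--1381, 1997.

\bibitem[Qi14]{Qi14} Y.~Qi. Hopfological algebra. \emph{Compos. Math.}, 150:1--45, 2014.

\bibitem[QRSW26]{QRSW26} Y.~Qi, L.-H.~Robert, J.~Sussan, and E.~Wagner. Colored Khovanov homology theories at prime roots of unity. arXiv:2610.01122.

\bibitem[QS16]{QS16} Y.~Qi and J.~Sussan. A categorification of the Burau representation at prime roots of unity. \emph{Selecta Math. (N.S.)}, 22:1157--1193, 2016.

\bibitem[QS18]{QS18} Y.~Qi and J.~Sussan. $p$-DG cyclotomic nilHecke algebras II. arXiv:1811.04372.

\bibitem[QS20]{QS20} Y.~Qi and J.~Sussan. On some $p$-differential graded link homologies. arXiv:2009.06498.

\bibitem[QSY20]{QSY} Y.~Qi, J.~Sussan, and Y.~Yonezawa. A braid group action on a $p$-DG homotopy category. arXiv:2012.15181.

\bibitem[Ric89]{Ric89} J.~Rickard. Derived categories and stable equivalence. \emph{J. Pure Appl. Algebra}, 61:303--317, 1989.

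\bibitem[Rou04]{Rou04} R.~Rouquier. Categorification of the braid groups. arXiv:math/0409593.

\bibitem[Web17]{Web17} B.~Webster. Knot invariants and higher representation theory. \emph{Mem. Amer. Math. Soc.}, 250(1191), 2017.

\bibitem[Web20]{Web20} B.~Webster. Three perspectives on categorical symmetric Howe duality. With an appendix by J.~Guan. arXiv:2001.07584.

\bibitem[Yon19]{Yon19} Y.~Yonezawa. A $p$-DG deformed Webster algebra of type $A_1$. arXiv:1910.04897.

\end{thebibliography}

\end{document}
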